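\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dger}{Dger}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathrm{Gl}_n(\V)}
\newcommand{\OG}{\mathrm{OGl}_n(\V)}
\newcommand{\Kor}{K^{\mathrm{or}}(\V)}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\ac}{{\alpha\gamma}}
\newcommand{\bc}{{\beta\gamma}}
\newcommand{\abc}{{\alpha\beta\gamma}}
\newcommand{\abcd}{{\alpha\beta\gamma\delta}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{const}[definition]{Construction}

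\begin{document}

\begin{center}
{\LARGE Square Roots and Connective Structures\\[4pt] on 2-vector Bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{ABSTRACT}. In \cite{Kr1} Kragh defines orientations of
2-vector bundles, finds the obstruction to their existence in
$H^3(X,\Z/2)$, and gives oriented bundles a determinant gerbe which is
compatible with connective structures. We give a simpler proof of these
results. A trace identity shows that the \emph{square} of the determinant
gerbe is defined for every 2-vector bundle. An orientation is a square root
of this gerbe, and the obstruction is its Dixmier--Douady class modulo 2.
Connective structures are obtained by patching local ones with a partition
of unity.

\section{Introduction}

Baas, Dundas and Rognes \cite{BDR} introduced charted 2-vector bundles of
rank $n$ and their classifying space $|B\G|$. The classification was extended
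to general structure 2-categories in \cite{BBK}. Group completion under block
sum gives a space $K(\V)$, which is equivalent to $K(ku)$ by \cite{BDRR}.
Gerbes are classified by $K(\Z,3)$ (see \cite{Br}), and viewing them as
2-vector bundles gives maps
\[
  K(\Z,3)\to |B\G|\to K(\V).
\]
The image $\mu\in\pi_3K(\V)$ of the generator is the magnetic monopole.
Ausoni, Dundas and Rognes \cite{ADR} proved that $\mu=2\varsigma$ modulo
torsion for some $\varsigma\in\pi_3K(\V)$, called the half monopole. So the
composite has no retraction, and there is no determinant gerbe on $K(\V)$.

Kragh \cite{Kr1} removed this obstruction with a monoidal category $\OG$,
whose bundles are the oriented 2-vector bundles. Write $\T$ for the structure
category of gerbes, and let $n\geq1$. We prove his results in the following
form.
\begin{enumerate}
\item[(A)] There are strict monoidal functors $P\colon\OG\to\G$,
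  $\iota\colon\T\to\OG$ and $\Dger\colon\OG\to\T$ such that $P\iota$ is the
  usual inclusion of gerbes and $\Dger\circ\,\iota=\id$. They give a
  retraction
  \[
    K(\Z,3)\to|B\OG|\to K(\Z,3).
  \]
\item[(B)] There is a homotopy fibre sequence
  \[
    |B\OG|\to|B\G|\xrightarrow{\;w\;}K(\Z/2,3).
  \]
  For a smooth charted 2-vector bundle over $X$, the resulting class in
  $H^3(X,\Z/2)$ is represented by the signs of the associators. It is an
  invariant of the equivalence class, and it vanishes exactly when the bundle
  is orientable.
\item[(C)] The retraction and the fibre sequence persist after group
  completion, and the half monopole is not orientable.
\item[(D)] After a refinement, every smooth charted 2-vector bundle has a
  connective structure, and the space of these is contractible. The functors
  in (A) carry connective structures to connective structures.
\end{enumerate}
An oriented $K$-theory appears in the journal version \cite{Kr2}, and (C) is
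our formulation of it. All comparisons of definitions and proofs below are
with \cite{Kr1}.

The proof in \cite{Kr1} builds an auxiliary bipermutative category with
twisted symmetries, takes determinants of matrices over it, and then corrects
the associator by a sign. In section 2 we replace all of this by one
character $D$, whose multiplicativity is the cyclic invariance of the trace.
Its square is monoidal as it stands, and $\OG$ is the pullback of the
squaring map of $\C^*$ along $D^2$. No coherence condition is left to check,
and the fibre sequence is pulled back from
$K(\Z,3)\xrightarrow{2}K(\Z,3)\to K(\Z/2,3)$. This also shows that $w$ is the
reduction of an integral class.

In section 3 we treat connective structures. In \cite{Kr1} they are
constructed by averaging over all chains of indices, with weights designed to
be multiplicative under concatenation. We solve the defining equation near
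each point, where there is only one maximal chain, and patch the solutions as
one does for connections on a vector bundle.

The character $D$ is Kragh's determinant, rewritten by Jacobi's formula for
the derivative of $\det$. The sign cocycle, the associative product of
connections and the convexity argument are also his. Trace maps and a rational
determinant for $K(ku)$ were studied earlier in \cite{ADR,AR}. The model for
our treatment of orientations is the classical obstruction $c_1 \bmod 2$ to a
square root of a line bundle. No result of \cite{Kr1,Kr2} is used in the
proofs, and the theorem of \cite{ADR} serves only to know that $\varsigma$
exists.

\section{Square Roots and the Determinant Gerbe}

We begin with the categories of \cite[section 3]{BDR}.

\begin{definition}
An object of $\G$ is an $n\times n$ matrix of vector spaces $(\C^{A_{ij}})$
whose dimension matrix $A$ has determinant $\pm1$. We identify the object
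with $A$. All morphisms are automorphisms, and
$\Aut(A)=\prod_{i,j}\mathrm{Gl}_{A_{ij}}(\C)$. The product is
\[
  (f\cdot g)_{ik}=\bigoplus_j f_{ij}\otimes g_{jk},
\]
with bases ordered lexicographically. The identity matrix $I$ is a strict
unit. The associator $c$ reorders bases, so its entries are permutation
matrices. Block sum is denoted by $\boxplus$.

The strict monoidal category $\T$ has one object, with automorphism group
$\C^*$ and product given by multiplication. The usual inclusion of gerbes
$\iota_0\colon\T\to\G$ sends $z$ to $\diag(z,1,\dots,1)\in\Aut(I)$.
\end{definition}

\begin{lemma}\label{trace}
For $f\in\Aut(A)$ put
\[
  D(f)=\prod_{i,j}\det(f_{ij})^{(A^{-1})_{ji}}\in\C^*,
\]
where an empty determinant is $1$. Then $D$ is a smooth homomorphism on each
$\Aut(A)$, and
\[
  D(f\cdot g)=D(f)D(g),\qquad D(f\boxplus g)=D(f)D(g),\qquad
  D(\iota_0z)=z,\qquad D(c)=\pm1 .
\]
In particular $D^2\colon\G\to\T$, $f\mapsto D(f)^2$, is a strict monoidal
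functor.
\end{lemma}

\begin{proof}
The exponents are integers because $\det A=\pm1$. So everything except the
first identity is read off from the formula. Let $L_f$ be the matrix
$(\log\det f_{ij})$, with entries in $\C/2\pi\sqrt{-1}\,\Z$. Then
$\log D(f)=\tr(A^{-1}L_f)$. For $g\in\Aut(B)$ we have
$\det(f_{ij}\otimes g_{jk})=\det(f_{ij})^{B_{jk}}\det(g_{jk})^{A_{ij}}$,
whence $L_{f\cdot g}=L_fB+AL_g$. Therefore
\[
  \log D(f\cdot g)=\tr\bigl(B^{-1}A^{-1}(L_fB+AL_g)\bigr)
  =\tr(A^{-1}L_f)+\tr(B^{-1}L_g).\qedhere
\]
\end{proof}

\begin{const}\label{orient}
Define $\OG$ as the pullback of strict monoidal functors
\begin{equation}\label{square}
\vcenter{\xymatrix{
  \OG\ar[r]^-{\Dger}\ar[d]_{P} & \T\ar[d]^{z\mapsto z^2}\\
  \G\ar[r]^-{D^2} & \T .
}}
\end{equation}
Explicitly, it is the monoidal subcategory of $\G\times\T$ whose morphisms
are the pairs $(f,z)$ with $z^2=D(f)^2$. Its associator is $(c,1)$, and $P$
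and $\Dger$ are the two projections. Put $\iota(z)=(\iota_0z,z)$. This is a
strict monoidal functor with $P\iota=\iota_0$ and $\Dger\circ\,\iota=\id$.
Passing to classifying spaces gives (A).
\end{const}

\begin{remark}
These are the same category and functors as in \cite{Kr1}. The determinant
used there is that of the matrix $(A_{ij},\det f_{ij})$ over the ring
$\Z\times\C^*$, whose sum and product are $(k+l,ab)$ and $(kl,a^lb^k)$. The
ideal $0\times\C^*$ has square zero, so expansion by cofactors gives the
value $(d,D(f)^d)$, where $d=\det A$. Thus Kragh's sign of an associator $c$
is $D(c)$. His oriented category has morphisms $(f,s)$ with $s=\pm1$ and
associator $(c,D(c))$. His lift of gerbes is $z\mapsto(\iota_0z,1)$, and his
determinant gerbe is $(f,s)\mapsto(sD(f)^d)^d=sD(f)$. By lemma \ref{trace},
\[
  (f,s)\mapsto(f,sD(f))
\]
is an isomorphism of monoidal categories onto ours, and it respects $P$,
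$\iota$ and $\Dger$.

For $n\geq2$ the functor $D$ itself is not monoidal. In Kragh's example
$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]
 \left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right]
 \left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]
=\left[\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right]$
the associator is a transposition in the upper left entry and the identity
elsewhere. That entry has exponent $-1$, so $D(c)=-1$. Block sum with an
identity matrix gives examples of higher rank.
\end{remark}

For (B) we need two standard facts. We replace spaces by their singular
complexes before realizing, so that realization is homotopy invariant.

The first concerns the bar construction $B\M$ of a monoidal topological
groupoid $\M$ \cite[definition 3.8]{BDR}. An object of the category $B_p\M$
consists of objects $M^\ab$, for $0\le\alpha<\beta\le p$, and coherent
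isomorphisms $M^\ab\cdot M^\bc\to M^\ac$. Keeping only the objects
$M^{\alpha,\alpha+1}$ is an equivalence $B_p\M\to\M^p$, with inverse given by
forming their products. Hence $|B_p\M|\simeq|\M|^p$, naturally for strict
monoidal functors. The space $|B\T|$ is a $K(\Z,3)$ and, by multiplication in
$\C^*$, a topological abelian group.

The second is the following case of \cite[theorem B.4]{BF}.
\begin{enumerate}
\item[(R)] Suppose that a commutative square of simplicial spaces is homotopy
cartesian in each degree, and that the two spaces in its right column are
connected in each degree. Then its realization is homotopy cartesian.
\end{enumerate}

\begin{lemma}\label{fib}
Applying $|B-|$ to \eqref{square} gives a homotopy cartesian square. Hence
$|B\OG|$ is the homotopy fibre of
\[
  w\colon|B\G|\xrightarrow{\;q\;}K(\Z,3)\xrightarrow{\bmod 2}K(\Z/2,3),
  \qquad q=|BD^2|.
\]
\end{lemma}

\begin{proof}
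On each automorphism group, both vertical functors in \eqref{square} are
double covers of Lie groups, and $\Dger$ identifies their kernels. So the
square of spaces $|\M|$ is homotopy cartesian, with vertical fibres
$B\{\pm1\}$. The same is then true of its $p$-th power, which is equivalent
to the square of spaces $|B_p\M|$. Since $|\T|^p$ is connected, (R) gives the
first claim. The right vertical map is now multiplication by $2$ on
$K(\Z,3)$. This is the homotopy fibre of reduction modulo 2, which gives the
second claim.
\end{proof}

Next we describe $w$ in charts, using the smooth bundles of \cite{Kr1}.

\begin{definition}
Let $X$ be a paracompact smooth manifold with an ordered open cover
$(U_\alpha)$. This means that the indices are partially ordered, and that any
finitely many of them with non-empty intersection form a chain. Let $\M$ be
$\G$, $\OG$ or $\T$. An \textbf{$\M$-bundle} $\E$ consists of objects $E^\ab$
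for $\alpha<\beta$, with $E^\ab\cdot E^\bc=E^\ac$, and smooth maps
$\phi^\abc\colon U_\abc\to\Aut(E^\ac)$ such that
\begin{equation}\label{cocycle}
  \phi^{\alpha\gamma\delta}\circ(\phi^\abc\cdot\id)\circ c^\abcd
  =\phi^{\alpha\beta\delta}\circ(\id\cdot\phi^{\beta\gamma\delta})
  \qquad\text{on }U_\abcd .
\end{equation}
Here $c^\abcd$ is the associator of $E^\ab,E^\bc,E^{\gamma\delta}$. The three
choices of $\M$ give charted 2-vector bundles, oriented ones, and gerbes. Two
bundles are \textbf{equivalent} if they are the ends of a bundle over
$X\times[0,1]$ which is constant near the ends. A 2-vector bundle is
\textbf{orientable} if it is equivalent to one of the form $P(\E')$.
\end{definition}

A bundle is a simplicial map from the ordered \v{C}ech complex of the cover to
the objects of $B\M$. It therefore has a classifying map $X\to|B\M|$, natural
in $\M$ (see \cite{BDR,BBK}). For a gerbe this map represents the
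Dixmier--Douady class.

We may always pass to a refinement $(V_k)$ of the cover. Choose a carrier
function, order each of its fibres totally, and compare indices in different
fibres by the old order. Then pull back the bundle, using $I$ and identity
morphisms where indices repeat. The same recipe, applied to the sets
$U_\alpha\times[0,\frac23)$ and $V_k\times(\frac13,1]$, shows that the
refined bundle is equivalent to the original one.

\begin{lemma}\label{cech}
For a charted 2-vector bundle $\E$ the signs $\epsilon^\abcd=D(c^\abcd)$ form
a \v{C}ech cocycle. Its class is the reduction modulo 2 of the
Dixmier--Douady class of the gerbe $D^2(\E)$. In particular it is the
pullback of $w$ along the classifying map, and it is an invariant of the
equivalence class. It vanishes if and only if $\E$ is orientable.
\end{lemma}

\begin{proof}
Put $u^\abc=D(\phi^\abc)$, and write $\partial$ for the \v{C}ech coboundary.
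Applying $D$ to \eqref{cocycle} gives
\[
  \epsilon=\partial u .
\]
So $\epsilon$ is a cocycle. Its class is the image of the class of the gerbe
$u^2=D^2(\E)$ under the connecting homomorphism of the sequence of sheaves of
smooth functions
\[
  1\to\{\pm1\}\to\underline{\C}^*\xrightarrow{z\mapsto z^2}
  \underline{\C}^*\to1 .
\]
The Dixmier--Douady class is the image of the same class under the connecting
homomorphism of the exponential sequence
$0\to\Z\to\underline{\C}\to\underline{\C}^*\to1$. The exponential sequence
maps to the one displayed by $k\mapsto(-1)^k$, $t\mapsto e^{\pi\sqrt{-1}\,t}$
and the identity. This identifies $[\epsilon]$ as claimed. It is invariant
under equivalence because the two inclusions of $X$ in $X\times[0,1]$ are
homotopic.

A lift of $\E$ along $P$ is a family $(\phi,su)$, where $s$ is a 2-cochain of
locally constant signs. It satisfies \eqref{cocycle} exactly when
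$\partial(su)=1$, that is, when $\partial s=\epsilon$. So the class of an
orientable bundle vanishes. Conversely, if the class vanishes, then such an
$s$ exists on a refinement, and $\E$ is orientable.
\end{proof}

This completes (B). The same square also gives (C).

\begin{const}
By lemma \ref{trace} we may define an oriented block sum by
$(f,z)\boxplus(g,z')=(f\boxplus g,zz')$. It is a strict monoidal functor and
is strictly associative. Put
\[
  K(\V)=\Omega B\Bigl(\coprod_{n\ge0}|B\G|\Bigr),\qquad
  \Kor=\Omega B\Bigl(\coprod_{n\ge0}|B\OG|\Bigr).
\]
Construction \ref{orient} and lemma \ref{fib} apply also to $n=0$, apart from
the definition of $\iota$. Taking the union over $n$ in the left column, we
get a homotopy cartesian square of topological monoids whose right column is
$2\colon|B\T|\to|B\T|$. Apply (R) to the bar constructions of these monoids
and take loops. Since $\Omega B|B\T|\simeq|B\T|$, the result is a homotopy
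cartesian square
\[
\xymatrix{
  \Kor\ar[r]^-{\Dger}\ar[d] & K(\Z,3)\ar[d]^{2}\\
  K(\V)\ar[r]^-{q} & K(\Z,3).
}
\]
As before, $\Kor$ is the homotopy fibre of $w=q\bmod2$. The top map is a
retraction of the map $K(\Z,3)\to\Kor$ induced by $\iota$, because
$\Dger\circ\,\iota=\id$.

Finally, $D^2(\iota_0z)=z^2$ gives $q_*\mu=2$ in $\pi_3K(\Z,3)=\Z$. If
$\mu=2\varsigma$ modulo torsion, then $q_*\varsigma=1$, and so
$w_*\varsigma\neq0$. Hence the half monopole does not lift to $\Kor$.
\end{const}

\section{Patching connective structures}

Brylinski \cite{Br} defined connective structures on gerbes. Their extension
to 2-vector bundles in \cite{Kr1} reads as follows in terms of connection
forms.

\begin{definition}
A connection $\nabla=d+\omega$ on $U\times E$ is a matrix of connections on
the trivial bundles $U\times E_{ij}$. Direct sums and tensor products of
connections define a product $\nabla\cdot\nabla'$, whose form is
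$\omega\cdot\id+\id\cdot\omega'$. A \textbf{connective structure} on a
charted 2-vector bundle is a family of connections $\nabla^\ab=d+\omega^\ab$
on $U_\ab\times E^\ab$ such that $\phi=\phi^\abc$ carries
$\nabla^\ab\cdot\nabla^\bc$ to $\nabla^\ac$. Equivalently,
\begin{equation}\label{conn}
  \phi^{-1}\omega^\ac\phi+\phi^{-1}d\phi=\omega^\ab\cdot\id+\id\cdot\omega^\bc
  \qquad\text{on }U_\abc .
\end{equation}
A connective structure on an oriented bundle is one on its image under $P$.
For a gerbe $(z^\abc)$ it is a family of 1-forms with
$a^\ac+d\log z^\abc=a^\ab+a^\bc$.
\end{definition}

Equation \eqref{conn} is affine in $\omega$ and does not differentiate
$\omega$. So a combination of solutions is again a solution, provided that
its coefficients are smooth functions on $X$ with sum $1$.

\begin{lemma}
After a refinement, every charted 2-vector bundle has a connective structure.
The space of connective structures is then convex, and hence contractible.
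\end{lemma}

\begin{proof}
Convexity was just observed. For existence, we first solve \eqref{conn} for
the indices in a finite chain $S$, over an open set
$W\subset\bigcap_{\alpha\in S}U_\alpha$. Given connections $\nabla$ on
$W\times E^\ab$ and $\nabla'$ on $W\times E^\bc$, let $\nabla\bullet\nabla'$
be the image of $\nabla\cdot\nabla'$ under $\phi^\abc$. The associator is
built from the canonical isomorphisms for $\oplus$ and $\otimes$, so it
preserves product connections. By \eqref{cocycle}, the operation $\bullet$ is
therefore associative. Take $\nabla^\ab=d$ when $\alpha<\beta$ are neighbours
in $S$. In general let $\nabla^\ab$ be the $\bullet$-product of these
connections along $S$ from $\alpha$ to $\beta$. Then
$\nabla^\ab\bullet\nabla^\bc=\nabla^\ac$, which is \eqref{conn}.

Now shrink the cover to a locally finite open cover $(U'_\alpha)$ with
$\overline{U'_\alpha}\subset U_\alpha$. For $x\in X$ the set
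$S_x=\{\alpha\mid x\in\overline{U'_\alpha}\}$ is a finite chain, and
\[
  W_x=\bigcap_{\alpha\in S_x}U_\alpha\;\setminus\;
  \bigcup_{\alpha\notin S_x}\overline{U'_\alpha}
\]
is an open neighbourhood of $x$. Let $\omega_x$ be the solution above for
$S_x$ and $W_x$. Every $U'_\alpha$ which meets $W_x$ has $\alpha\in S_x$, so
$\omega_x$ gives a connective structure over $W_x$ for the refined bundle.
If $(\chi_x)$ is a smooth partition of unity subordinate to $(W_x)$, then the
forms $\omega^\ab=\sum_x\chi_x\,\omega_x^\ab$ on $U'_\ab$ solve \eqref{conn}.
\end{proof}

It remains to transport connective structures along the three functors.

\begin{const}
For $P$ there is nothing to do. For $\iota$ we send $a^\ab$ to
$\diag(a^\ab,0,\dots,0)$. For $\Dger$ we use the derivative of $D$ at the
identity of $\Aut(A)$, which is
\[
  \tau(\xi)=\sum_{i,j}(A^{-1})_{ji}\tr\xi_{ij}.
\]
Since $D$ is a character, $\tau$ is invariant under conjugation and
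$\tau(\phi^{-1}d\phi)=d\log D(\phi)$. Differentiating
$D(f\cdot g)=D(f)D(g)$ gives
$\tau(\xi\cdot\id+\id\cdot\eta)=\tau(\xi)+\tau(\eta)$.

Let $(\phi^\abc,z^\abc)$ be an oriented bundle with connective structure
$\omega$. The function $z^\abc$ differs from $D(\phi^\abc)$ by a locally
constant sign. So applying $\tau$ to \eqref{conn} yields
\[
  \tau(\omega^\ac)+d\log z^\abc=\tau(\omega^\ab)+\tau(\omega^\bc).
\]
Thus the forms $\tau(\omega^\ab)$ are a connective structure on the
determinant gerbe $(z^\abc)$. Their parallel transport is $D$ applied to that
of $\omega^\ab$, so this is the structure defined in \cite{Kr1}. Since
$\tau(\diag(a,0,\dots,0))=a$, the identity $\Dger\circ\,\iota=\id$ also holds
for gerbes with connective structure. This proves (D).
\end{const}

\end{document}
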